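\documentclass[prd,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\tb}{\overline{10}}
\newcommand{\tf}{\overline{35}}

\begin{document}
\title{Sharp Chiral Bounds on the Pentaquark Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far chiral symmetry restricts the decay of an antidecuplet pentaquark into a baryon and a Goldstone boson. Five-quark antidecuplets fall into nine chiral multiplets. Each of them, including the $S$-wave multiplet so far regarded as stable, has an invariant coupling to a nucleon field. Restrictions arise instead from the sum rules of the spontaneously broken symmetry, which we use in the narrow resonance approximation and for a breaking of any strength. We derive a lower bound on the width, valid for any quark content and any mixing, and an upper bound on the nucleon coupling of any five-quark antidecuplet. Both bounds are attained. If the antidecuplet is the only exotic multiplet, we find all allowed values of its width. It is then stable if it has the chiral structure of the $P$-wave pentaquark. With the $S$-wave structure it must decay, unless an octet is degenerate with it.
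\end{abstract}
\maketitle

\section{Introduction}
The $\Theta^+$ pentaquark \cite{dpp,jw} remains unestablished, and new searches are being proposed \cite{search}. Kaon scattering data leave room only for a width of about 1~MeV or less \cite{sibirtsev}. Whether chiral symmetry could account for such a width has received conflicting answers.

Ioffe and Oganesian \cite{ioffe} argued that chirality conservation forbids the decay for five-quark currents without derivatives. Beane \cite{beane} used Weinberg's algebraic form of the symmetry \cite{weinberg}. He showed that an antidecuplet decouples from the nucleon if it fills a $(1,\tb)$ multiplet, or a $(\bar3,\bar6)$ multiplet together with a degenerate octet. These are the two solutions he found when the Adler--Weisberger sum rules \cite{aw} are saturated by the antidecuplet and one octet. Melikhov and Stech \cite{ms} compared two diquark fields. They found an invariant coupling for the $P$-wave field and none for the $S$-wave field. From an estimate of the nonlocal quark condensate they concluded that the $S$-wave rule is washed out, so that chiral symmetry cannot explain a small width.

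Later work evaluated the width with QCD sum rules \cite{eidemuller,oganesian} and in the soliton model \cite{dp}. For ordinary baryons, Glozman \cite{glozman} argued qualitatively that states with a nearly degenerate chiral partner decay weakly and states without one decay strongly. To our knowledge, no bound on the pentaquark width has been derived from the symmetry.

In this note we treat all five-quark multiplets and replace the estimate of \cite{ms} by inequalities. We first show that invariance of the vertex protects no pentaquark. We then work in the framework of \cite{weinberg,beane}, but allow any number of resonances and any mixing. The main results are the lower bound (\ref{lower}), the upper bound (\ref{upper}), and the complete set (\ref{set}) of allowed widths for a single exotic multiplet. They confirm the conclusion of \cite{ms} for the $S$-wave multiplet under a precise condition, and reverse it for the $P$-wave multiplet.

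\section{Chiral multiplets, couplings and widths}
We take three massless flavors, with $q_L$ in $(3,1)$ and $q_R$ in $(1,3)$ of $SU(3)_L\times SU(3)_R$. Exchanging the two entries gives the mirror multiplet. Gluons, derivatives and spatial separations do not affect the classification.

Four quarks form the flavor representations $3$, $\bar6$, $15$ and $15'$. Only the $\bar6$, with Young diagram $[2,2]$, gives an antidecuplet when combined with an antiquark. By the Littlewood--Richardson rule, $[2,2]$ occurs once in each of $[2,1]\otimes[1]$, $[2]\otimes[2]$ and $[1,1]\otimes[1,1]$, and in no other product of two nonempty diagrams. Including the cases in which all four quarks have the same chirality, and multiplying by an antiquark in $(\bar3,1)$, we get
\begin{eqnarray}
\label{list}
(\bar6,1)&\to&(\tb,1)+(8,1),\nonumber\\
(8,3)&\to&(\overline{15},3)+(6,3)+(\bar3,3),\nonumber\\
(6,6)&\to&(15,6)+(3,6),\nonumber\\
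(\bar3,\bar3)&\to&(\bar6,\bar3)+(3,\bar3),\nonumber\\
(3,8)&\to&(8,8)+(1,8),\nonumber\\
(1,\bar6)&\to&(\bar3,\bar6).
\end{eqnarray}
The other antiquark chirality gives the mirror list. Each line contains exactly one antidecuplet. It lies in the first multiplet on the right, since the remaining ones can be made of three quarks. Thus there are nine multiplets,
\begin{equation}
\label{nine}
(\tb,1),\ (\overline{15},3),\ (15,6),\ (\bar6,\bar3),\ (8,8)
\end{equation}
and the mirrors of the first four. The $P$-wave field of \cite{ms} belongs to $(\tb,1)$ and its mirror, the $S$-wave field to $(\bar6,\bar3)$ and its mirror.

\subsection{Couplings allowed by the unbroken symmetry}
Let $\Sigma$ be the unitary Goldstone matrix. The currents $j^L_\mu=i\Sigma\partial_\mu\Sigma^\dagger$ and $j^R_\mu=i\Sigma^\dagger\partial_\mu\Sigma$ transform as $(8,1)$ and $(1,8)$. As in \cite{ms}, we call a decay allowed by the unbroken symmetry if there is an invariant vertex which contains $\Sigma$ only through these currents.

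Take a spin $1/2$ pentaquark field $P$ in the first multiplet of one of the first five lines of (\ref{list}), and a nucleon field $B$ in the last multiplet of that line. Such nucleon fields exist. With the scalar diquarks $D_L\sim(\bar3,1)$ and $D_R\sim(1,\bar3)$, the products $D_Lq_L$ and $D_Rq_L$ supply $(8,1)$ and $(3,\bar3)$. A pair $q_Rq_R$ symmetric in flavor and spin, times $q_L$, is a vector-spinor whose divergence supplies $(3,6)$.

The right-handed representations of $P$ and $B$ agree. The left-handed ones are connected by an octet, because
\begin{equation}
\tb\subset8\otimes8,\quad \overline{15}\subset\bar3\otimes8,\quad 15,\,\bar6\subset3\otimes8,
\end{equation}
and $8=1\otimes8$. Hence there are nonzero Clebsch--Gordan matrices $G_a$ for which
\begin{equation}
\label{vertex}
B^\dagger\,\bar\sigma^\mu j^{L}_{\mu a}\,G_a\,P
\end{equation}
is invariant. Here $P$ and $B$ are left-handed Weyl spinors; for right-handed ones $\bar\sigma$ is replaced by $\sigma$. If $B$ and $P$ have opposite handedness, we replace $B$ by $i\sigma\cdot\partial B$ or $i\bar\sigma\cdot\partial B$. This reverses the handedness, keeps the chiral multiplet, and gives a factor of the nucleon mass on shell. The mirror multiplets couple to $j^R$ in the same way.

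The vertex does act on the antidecuplet. By Schur's lemma $\sum_aG_a^\dagger G_a$ is a positive constant, so the $G_a$ cannot all annihilate the $\Theta^+$ component. The image lies in
\begin{equation}
\label{product}
\tb\otimes8=8+\tb+27+\tf .
\end{equation}
A three-quark field contains only $1$, $8$ and $10$, so the image is an octet. Adding the parity image of (\ref{vertex}) gives an amplitude proportional to $\bar u\gamma_5u$ or $\bar uu$, according to the parity of the pentaquark. We conclude that \emph{the decay of every five-quark antidecuplet is allowed by the unbroken symmetry.}

The $S$-wave rule of \cite{ms} holds only for bilinears without derivatives, and the difference can be seen with free quarks. The $\Theta^+$ component of that field is
\begin{equation}
P=\epsilon_{\alpha\beta\gamma}D_L^\alpha D_R^\beta\,i\sigma_2s_R^{*\gamma},
\end{equation}
with $ud$ diquarks. Contracting the color tensor with the one in $D_R$ and applying a Fierz transformation gives
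\begin{equation}
\label{fierz}
P\propto(s_R^\dagger\sigma^\mu u_R)\,\sigma_\mu n-(s_R^\dagger\sigma^\mu d_R)\,\sigma_\mu p,
\end{equation}
where $n=D_L^\alpha d_{R\alpha}$ and $p=D_L^\alpha u_{R\alpha}$ are nucleon fields. For free massless quarks $\langle PP^\dagger\rangle\neq0$. By (\ref{fierz}) this correlator is a nonsingular coincidence limit of three-point functions of $P$, a current and a nucleon field. These therefore do not all vanish. The $\gamma_5$ transformation used in \cite{ioffe,ms} removes only half of their Dirac structures.

Rearrangements like (\ref{fierz}), and the fact that such diagrams have no pentaquark pole, are known \cite{kondo,oganesian}. We use them only to show that the symmetry does not force the correlator to vanish.

\subsection{Sum rules for the spontaneously broken symmetry}
An allowed vertex says nothing about the size of its coefficient, and in the broken phase the multiplet of an interpolating field does not constrain it \cite{jps}. Constraints come from the high energy behavior of forward Goldstone scattering. When baryons are treated as narrow states, they take the following form \cite{weinberg}, which we use for three flavors as in \cite{beane}.

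At fixed helicity there are Hermitian axial coupling matrices $X_a$. The amplitude for emitting the Goldstone boson $a$ in a transition $i\to n$ is $(m_i^2-m_n^2)\langle n|X_a|i\rangle/F_\pi$, with $F_\pi\approx93$~MeV. The $X_a$ form an octet under the flavor generators $T_a$, and
\begin{eqnarray}
\label{algebra}
[X_a,X_b]&=&if_{abc}T_c,\\
\label{mass}
\hat m^2&=&\hat m_0^2+S({\bf 1})+S({\bf 1})^\dagger .
\end{eqnarray}
By (\ref{algebra}), $(T_a\pm X_a)/2$ generate $SU(3)_L\times SU(3)_R$. In (\ref{mass}) the term $\hat m_0^2$ is chirally invariant. The operator $S(\mu)$, linear in a $3\times3$ matrix $\mu$, is a $(3,\bar3)$ tensor. It carries the spontaneous breaking and need not be small.

Equations (\ref{algebra}) and (\ref{mass}) are our dynamical assumptions. From now on chiral multiplets refer to states, which are in general mixtures of them. We take an arbitrary finite number of baryons, of all spins and parities, with helicity $1/2$. Helicity $-1/2$ is the mirror image.

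Let $|\Theta\rangle$ be the $I=0$, $Y=2$ member of an antidecuplet with spin $1/2$, either parity and mass $M$. Within this antidecuplet $X_a=gT_a$, which defines its axial charge $g$. For each flavor multiplet $n$ we set
\begin{equation}
w_n=\sum_a\sum_{i\in n}|\langle i|X_a|\Theta\rangle|^2,\qquad \Delta_n=m_n^2-M^2 .
\end{equation}
The antidecuplet itself has $w=6g^2$. Two-body phase space gives the width for the emission of one Goldstone boson,
\begin{equation}
\label{width}
\Gamma=K\sum_{\Delta_n<0}w_n|\Delta_n|^3,\qquad K=\frac{1}{16\pi F_\pi^2M^3}.
\end{equation}
By ``stable'' we mean $\Gamma=0$.

Only the representations $R$ in (\ref{product}) contribute, and each occurs there once. The fractions of $w_n$ due to pions, to the $\eta$, and to the kaon charges which lower or raise $Y$ therefore depend only on $R$. They are
\begin{equation}
\label{fractions}
\begin{array}{c|cccc}
R& f_\pi& f_\eta& f_-& f_+\\ \hline
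8&0&0&1&0\\
\tb&0&1/2&1/2&0\\
27&5/6&0&1/6&0\\
\tf&3/14&1/7&1/14&4/7
\end{array}
\end{equation}
The four rows are obtained as follows.

The octet has no state with $Y\geq2$, which gives the first row. The second follows from $X_a\propto T_a$ and $T_8^2=3$ on $|\Theta\rangle$.

The $27$ has no $Y=3$ state, and its $Y=2$ states have $I=1$, so $f_\eta=f_+=0$. Let $C_R=3,6,8,12$ be the Casimir values of the four representations. In the product (\ref{product}) the scalar product of the baryon and meson generators equals $(C_R-9)/2$. The projection theorem then gives the mean hypercharge transfer $f_+-f_-=(C_R-9)/6$. This fixes the third row.

The last row follows from completeness: in each column, $\sum_Rf\dim R/10$ is the number of mesons, namely $3,1,2,2$.

From (\ref{algebra}) we have
\begin{equation}
\sum_{a=4,6}[X_a+iX_{a+1},X_a-iX_{a+1}]=3Y .
\end{equation}
Its expectation value in $|\Theta\rangle$ reads $\sum_nw_n(f_--f_+)=3$. Let $W_R$ be the sum of $w_n$ over all multiplets of type $R$, leaving out that of $\Theta$ itself. Then
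\begin{equation}
\label{A}
W_8+\tfrac12W_{\tb}+\tfrac16W_{27}-\tfrac12W_{\tf}=3(1-g^2).
\end{equation}

For a second sum rule we use $[X_a,S(\mu)]=\pm S(\{\lambda_a,\mu\}/2)$, which gives $[X_a,[X_a,S({\bf 1})]]=S(\lambda_a^2)$ for each $a$. Choose $c_a=1$ for $a=1,2,3$, $c_a=-3$ for $a=4,\dots,7$, and $c_8=9$. Then $\sum_ac_a\lambda_a^2=0$, and (\ref{mass}) implies
\begin{equation}
\sum_ac_a[X_a,[X_a,\hat m^2]]=0 .
\end{equation}
The expectation value is $\sum_nw_n\Delta_n(f_\pi+9f_\eta-3f_--3f_+)=0$. For the four rows of (\ref{fractions}) the bracket equals $-3$, $3$, $1/3$ and $-3/7$. With $V_R$ the sum of $w_n\Delta_n$ over multiplets of type $R$, we obtain
\begin{equation}
\label{B}
V_8=V_{\tb}+\tfrac19V_{27}-\tfrac17V_{\tf}.
\end{equation}

\subsection{A lower bound on the width}
Choose $\delta_\pm>0$ such that no octet coupled to $\Theta$ has $-\delta_-<\Delta<\delta_+$. Let $\varphi(\Delta)=|\Delta|^3$ for $\Delta<0$ and $\varphi(\Delta)=0$ otherwise. Outside this gap
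\begin{equation}
\label{line}
\varphi(\Delta)\geq\frac{\delta_-^3}{\delta_-+\delta_+}\,(\delta_+-\Delta).
\end{equation}
For $\Delta\geq\delta_+$ the right side is not positive. For $\Delta=-x\leq-\delta_-$ the inequality holds because $x^3/(x+\delta_+)$ increases with $x$. Equality holds at both edges of the gap.

We multiply (\ref{line}) by $w_n$ and sum over the octets. With
\begin{equation}
h(x,y)=\frac{x^3y}{x+y}
\end{equation}
this gives
\begin{equation}
\label{pre}
\Gamma\geq K\,h(\delta_-,\delta_+)\,(W_8-V_8/\delta_+).
\end{equation}
The sum rules (\ref{A}) and (\ref{B}) now eliminate all octet couplings:
\begin{equation}
\label{lower}
\Gamma\geq K\,h(\delta_-,\delta_+)\left[3(1-g^2)-E\right],
\end{equation}
where
\begin{eqnarray}
E&=&\tfrac12W_{\tb}+\tfrac16W_{27}-\tfrac12W_{\tf}\nonumber\\
&&+\left(V_{\tb}+\tfrac19V_{27}-\tfrac17V_{\tf}\right)/\delta_+
\end{eqnarray}
contains only transitions to other exotic multiplets. Nothing has been assumed about the quark content or the mixing of $\Theta$.

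Thus \emph{a stable antidecuplet must have $|g|\geq1$, or a degenerate octet partner, or transitions to other exotic states with $E\geq3(1-g^2)$.} The bound (\ref{lower}) states how closely one of these conditions must be approached for the width to be small.

\subsection{Pentaquarks in a single chiral multiplet}
Suppose $\Theta$ lies in one irreducible multiplet from (\ref{nine}), with Casimir values $C_L$ and $C_R$ for its two factors. On the antidecuplet
\begin{equation}
T_aX_a=C_L-C_R,\qquad X_aX_a=2(C_L+C_R)-6 .
\end{equation}
The multiplet contains no second antidecuplet. It contains no $\tf$ either, since $q^4\bar q$ does not. Hence $W_{\tb}=W_{\tf}=0$ and
\begin{eqnarray}
6g&=&C_L-C_R,\nonumber\\
W_8+W_{27}&=&2(C_L+C_R)-6-6g^2 .
\end{eqnarray}
Together with (\ref{A}) these equations give
\begin{equation}
\label{table}
\begin{array}{c|cc|ccc}
&C_L&C_R&g&W_8&W_{27}\\ \hline
(\tb,1)&6&0&1&0&0\\
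(\overline{15},3)&16/3&4/3&2/3&16/15&18/5\\
(15,6)&16/3&10/3&1/3&16/15&48/5\\
(\bar6,\bar3)&10/3&4/3&1/3&8/3&0\\
(8,8)&3&3&0&12/5&18/5
\end{array}
\end{equation}
For the mirror multiplets $g$ changes sign. The first and fourth rows agree with the two solutions in \cite{beane}, where the couplings are called ${\cal H}_P=3g$ and ${\cal C}_{P{\cal O}}^2=W_8$.

The $(\tb,1)$ state is stable. Its vertex (\ref{vertex}) is invariant, but the sum rule (\ref{A}) is already saturated and the coefficient must vanish.

For the other rows consider $\hat m^2$ restricted to the multiplet. The center of $SU(3)_L$ acts on the multiplet as a number but multiplies $S$ by a nontrivial phase, so $S$ does not contribute. By Schur's lemma the restriction is the constant $M^2$. The octet part of $X_a|\Theta\rangle$ lies in the multiplet, and therefore
\begin{equation}
\label{centroid}
V_8=0 .
\end{equation}
This octet need not be a mass eigenstate. The breaking spreads it over the physical octets, but leaves its mean squared mass at $M^2$. From (\ref{pre}) we get
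\begin{equation}
\label{pure}
\Gamma\geq K\,W_8\,h(\delta_-,\delta_+),\qquad W_8\geq16/15 ,
\end{equation}
whatever other exotic states exist.

The bound can also be expressed by the strength of the breaking, with no assumption of a gap. Define the spread $\rho$ by
\begin{equation}
W_8\,\rho^2=\sum_{\rm octets}w_n\Delta_n^2=\sum_a\big\|\Pi_8[\hat m^2,X_a]|\Theta\rangle\big\|^2,
\end{equation}
where $\Pi_8$ projects on octets. Only the breaking term of (\ref{mass}) contributes to $\rho$. Let $\rho>0$, and let $d$ be the largest $\Delta_n$ among the octets coupled to $\Theta$. By (\ref{centroid}), $d>0$. Following a standard method for moment problems \cite{karlin}, we set $t=\rho^2/d$ and
\begin{eqnarray}
Q(\Delta)&=&-\Delta^3+(\Delta+t)^2(\Delta-c),\nonumber\\
c&=&t\,d\,(2d+t)/(d+t)^2 .
\end{eqnarray}
Since $0<c<2t$, $Q$ is a convex quadratic with $Q(0)<0$ and $Q(d)=0$. Thus $Q\leq0$ on $[0,d]$. For $\Delta<0$ we have $Q\leq-\Delta^3$, so $Q\leq\varphi$ for all $\Delta\leq d$.

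The average of $Q$ with the weights $w_n/W_8$ depends only on the mean, which is $0$, and the variance $\rho^2$. We may therefore evaluate it with the weights $d/(d+t)$ at $-t$ and $t/(d+t)$ at $d$, which have the same two moments. The result is $h(t,d)$, so that
\begin{equation}
\label{spread}
\Gamma\geq K\,W_8\,\frac{\rho^6}{d\,(d^2+\rho^2)} .
\end{equation}
This inequality takes the place of the condensate estimate of \cite{ms}. \emph{In the seven multiplets other than $(\tb,1)$ and its mirror, any nonzero spread makes the pentaquark decay.} The stable $(\bar3,\bar6)$ state of \cite{beane} is the case $\rho=0$. We shall see that (\ref{spread}) is attained for every $d$. Strong breaking thus guarantees a large width only if the octet partners are not too heavy.

\subsection{An upper bound for the nucleon channel}
We now allow $\Theta$ to be any superposition of the nine multiplets, each with any multiplicity. This covers all light-front wave functions made of $q^4\bar q$ and any number of gluons. Let $p_r$ be the probability of the multiplet type $r$. Neither $X_a$ nor $\Pi_8$ connects different types, so
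\begin{equation}
g=\sum_rp_r\,g_r,\qquad W_8=\sum_rp_r\,W_{8,r},
\end{equation}
with the values in (\ref{table}). Every row satisfies $W_{8,r}\leq\min\{8/3,\,4(1-|g_r|)\}$. The right side is concave in $g_r$, so the same inequality holds for the mixture.

The octet occurs once in (\ref{product}). Hence the vectors $\Pi_8X_a|\Theta\rangle$ all lie in a single octet $O$, and the strength of the nucleon octet is $w_N=W_8|\langle N|O\rangle|^2$. Moreover, $O$ lies within the seven multiplets which contain both an octet and an antidecuplet. Let $z$ be the probability of finding the nucleon in these seven. Then $|\langle N|O\rangle|^2\leq z$, and
\begin{equation}
\label{upper}
w_N\leq z\,\min\left\{\tfrac83,\ 4(1-|g|)\right\}.
\end{equation}

It was noted in \cite{dp} that the decay requires a five-quark component of the nucleon. In (\ref{upper}) only the exotic chiral multiplets of that component count. Near the $P$-wave multiplet, $1-|g|$ is a second small factor. The amplitude is then of second order in the mixing amplitudes, while for the $S$-wave multiplet it is of first order.

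For orientation, Ref.~\cite{beane} gives $\Gamma(\Theta^+\to KN)\approx146~{\rm MeV}\times w_N$ for $J^P=1/2^+$ and physical masses. With this conversion, $z\leq0.04$ and $1-|g|\leq0.04$ together guarantee a width below 1~MeV.

\subsection{Solutions which attain the bounds}
The product $(3,\bar3)\otimes(8,1)$ contains $(\bar6,\bar3)$, and so does $(3,\bar3)\otimes(\tb,1)$. In both cases there is thus a nonzero tensor $S(\mu)$ between the two multiplets, with arbitrary normalization. Its component $S({\bf 1})$ is nonzero, because the chiral rotations of the unit matrix span all $\mu$. Since $S({\bf 1})$ conserves flavor, it connects the two octets in the first case and the two antidecuplets in the second.

Take one copy each of $(\tb,1)$, $(8,1)$ and $(\bar6,\bar3)$. Equations (\ref{algebra}) and (\ref{mass}) then hold with the mass matrices
\begin{equation}
\hat m^2_{\tb}=\begin{pmatrix}\mu_1&u\\u&\mu_0\end{pmatrix},\qquad
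\hat m^2_{8}=\begin{pmatrix}\mu_2&v\\v&\mu_0\end{pmatrix},
\end{equation}
where all five parameters are free. The second basis vector belongs to $(\bar6,\bar3)$.

Choose $m^2<M^2<\mu_0$ and $0<p,z<1$. Fix $\mu_1$ and $u$ so that $\Theta$ has mass $M$ and probability $p$ in $(\bar6,\bar3)$. Fix $\mu_2$ and $v$ so that the nucleon has mass $m$ and probability $z$ in $(\bar6,\bar3)$. The other two eigenvalues follow from
\begin{equation}
\mu_0=pM^2+(1-p)M'^2=zm^2+(1-z)m'^2,
\end{equation}
and both exceed $M^2$. From (\ref{table}),
\begin{equation}
g=1-\tfrac23p,\qquad w_N=\tfrac83\,p\,z=4(1-g)\,z .
\end{equation}
Thus (\ref{upper}) is an equality for all $1/3<g<1$ and $0<z<1$.

The only open channel is the nucleon octet. With $\delta_-=M^2-m^2$ and $\delta_+=m'^2-M^2$ the two octets sit at the edges of the gap, so (\ref{lower}) is an equality as well. If we omit the $(\tb,1)$ and set $p=1$, $\mu_0=M^2$, we attain (\ref{pure}) and (\ref{spread}). If instead $v=z=0$, the pentaquark is stable although $g<1$ and no octet is degenerate with it. The term $E$ in (\ref{lower}) therefore cannot be dropped.

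Finally, suppose the spectrum consists of singlets, octets, decuplets and just one antidecuplet. We make no assumption about quark content. A chiral multiplet contains the flavor representation whose highest weight is the sum of its two highest weights, and all its other components have a smaller Casimir value. No representation in the spectrum has a larger Casimir value than $\tb$. For the chiral multiplet containing $\Theta$, the two highest weights must therefore add up to that of $\tb$. This leaves $(\tb,1)$, $(\bar6,\bar3)$ and their mirrors. With only one antidecuplet there can be only one such multiplet. Either $|g|=1$ and $\Gamma=0$, or $|g|=1/3$ and
\begin{equation}
\label{only}
w_n\geq0,\quad\sum_{\rm octets}w_n=\tfrac83,\quad\sum_{\rm octets}w_n\Delta_n=0 .
\end{equation}

There are no further constraints. Given octet masses and any solution of (\ref{only}), put $|O\rangle=\sum_n\sqrt{3w_n/8}\,|n\rangle$ and complete it to an orthonormal basis of the octets. Assign $O$ and the antidecuplet to $(\bar6,\bar3)$, the other basis vectors to copies of $(8,1)$, and singlets and decuplets to $(1,1)$ and $(10,1)$. Since $\langle O|\hat m^2|O\rangle=M^2$, the only noninvariant elements of $\hat m^2$ are those between $O$ and the copies of $(8,1)$. These have the form (\ref{mass}), as shown above. The case $g=1$ is realized for any masses by placing the antidecuplet in $(\tb,1)$ and all octets in $(8,1)$.

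Let there be octets on both sides of $M$ and none at $M$. Denote by $-\delta_-$ and $\delta_+$ the nearest values of $\Delta_n$, and by $-d_-$ and $d_+$ the extreme ones. The smallest width allowed by (\ref{only}) is given by (\ref{pure}), with all strength on the two nearest octets. The convex function $\varphi$ lies below its chord on $[-d_-,d_+]$, so the largest width has all strength on the two extreme octets. The solutions of (\ref{only}) form a convex set, and all values in between occur. \emph{The allowed widths are therefore exactly}
\begin{equation}
\label{set}
\Gamma=0\quad\mbox{or}\quad
h(\delta_-,\delta_+)\leq\frac{3\,\Gamma}{8K}\leq h(d_-,d_+).
\end{equation}

As $h$ increases in both arguments, the second alternative implies $\Gamma\geq\frac43K\delta^3$, with $\delta$ the smaller of $\delta_\pm$. For $M=1.54$~GeV, a width below 1~MeV then requires an octet within about 35~MeV of the pentaquark.

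\section{Summary}
All nine chiral multiplets which can hold a five-quark antidecuplet couple invariantly to a nucleon field and the Goldstone currents. Invariance of the vertex does not distinguish stable from unstable pentaquarks.

The sum rules of the broken symmetry do. They give the lower bound (\ref{lower}) for any antidecuplet and the upper bound (\ref{upper}) for any five-quark antidecuplet, and both are attained. A pentaquark in the $S$-wave multiplet, or in any other five-quark multiplet with an octet partner, decays as soon as the breaking spreads that partner. A pentaquark close to the $P$-wave multiplet $(\tb,1)$ or its mirror is narrow however strongly the symmetry is broken among the other states. Chiral symmetry can thus be the cause of a small width. This mechanism is signalled by an axial charge $|g|$ close to one.

These results hold in the chiral limit and for narrow resonances, and they do not predict $g$ or $z$. The lower bounds refer to the width summed over octets of all spins and parities. For a physical $\Theta^+(1540)$, nucleon resonances lie nearby and the kaon mass closes the excited channels, so the lower bounds do not exclude a narrow state of that mass.

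\end{document}
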